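# Orders of elliptic constant cycle curves on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fibres of an isotrivial genus one fibration on a K3 surface are constant cycle curves, and we compute their orders. This gives a closed formula on the Kummer surface of every non-simple abelian surface. For products of elliptic curves, the formula settles the case excluded from a theorem of Huang and corrects that theorem for curves with complex multiplication. Conversely, on a K3 surface without complex multiplication, these Kummer fibrations are the only genus one fibrations with infinitely many constant cycle fibres. We also express the order of any constant cycle curve by periods, and show that the ramification curve of every smooth double sextic has order exactly two.

## 1. Introduction

All surfaces are complex and projective. Let $X$ be a K3 surface with Beauville–Voisin class $c_X$, transcendental lattice $T=T(X)$ and holomorphic two-form $\omega\neq0$. For a morphism $f:C\to X$ from a smooth projective curve with generic point $\eta_C$, put
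$$\kappa(f)=[f(\eta_C)]-c_X\in \mathrm{CH}_0(X_{\mathbb C(C)}).$$
An integral curve $C\subset X$ is a *constant cycle curve* if all its points are rationally equivalent in $X$. Equivalently, the class $\kappa_C$ attached to its normalisation is torsion. The order of $\kappa_C$ is the *order* $\operatorname{ord}(C)$ [Huy, §3].

### Previous results

Huybrechts proved that a linear system contains only finitely many constant cycle curves of each order [Huy, Prop. 5.1]. He also gave two upper bounds [Huy, Lem. 6.5, Prop. 7.1]:

- The fibre $E_t$ of $\mathrm{Kum}(E_1\times E_2)\to E_1/\pm$ over a point $t$ of order $n$ is a constant cycle curve of order dividing $n$.
- A fixed curve of a non-symplectic automorphism of order $n$ is a constant cycle curve of order dividing $n$.

To our knowledge, the best result on exact orders is due to Huang. Put $d(n)=n/\gcd(n,2)$. Then [Hua, Thm. 1.1] states that $\operatorname{ord}(E_t)=d(n)$ for $n>2$, except possibly when $4\mid n$ and $E_1,E_2$ are non-isomorphic isogenous curves with complex multiplication (CM). In the excluded case, Huang treats one series of examples with $n=4$. He also proposes the ramification curve of a double plane as a further problem.

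### New results

Let $A$ be an abelian surface, $E\subset A$ an elliptic curve, and $q:A\to F=A/E$ the quotient. We call $\mathrm{Kum}(A)\to F/\pm$ a *Kummer fibration*. Its smooth fibres are the images $E_t$ of $q^{-1}(t)$, for $2t\ne0$. Regard $F=\mathrm{Pic}^0F$ as a subgroup of $\mathrm{Pic}^0A=H^1(A,\mathbb R/\mathbb Z)$, and define
$$\mathcal K(A)=\{\xi\in H^1(A,\mathbb Q/\mathbb Z):\ \xi\cup\tau=0\text{ for all }\tau\in T(A)\},\qquad K=F\cap\mathcal K(A).$$

**Theorem A.**

1. *The curve $E_t$ is a constant cycle curve if and only if $t$ is torsion. In that case $\operatorname{ord}(E_t)$ is the order of $2t$ in $F/K$.*
2. *The group $\mathcal K(A)$ is cyclic, of order dividing $c(A)=\gcd\{\tau^2/2:\tau\in T(A)\}$. It is trivial if $\rho(A)\le2$ and has order $c(A)$ if $\rho(A)=4$.*
3. *Let $A=E_1\times E_2$ and $F=E_1$. Then $K=0$ unless $E_1,E_2$ are isogenous with CM. In that case write $E_i=\mathbb C/\Lambda_i$, and let $\mathcal O_i=\mathrm{End}(E_i)$ have conductor $f_i$. Then*
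$$K=\mathcal O_2\Lambda_1/\Lambda_1\ \cong\ \mathbb Z\Big/\frac{f_1}{\gcd(f_1,f_2)}\mathbb Z.$$

Thus, on a product, the formula $\operatorname{ord}(E_t)=d(n)$ fails for some $t$ exactly when the curves are isogenous with CM and $f_1\nmid f_2$. It can fail for odd $n$, so [Hua, Thm. 1.1] needs correction. Example 4.1 confirms this by an elementary argument.

Theorem A follows from a result on all isotrivial fibrations. Let $p:X\to\mathbb P^1$ be a genus one fibration, with or without a section, whose smooth fibres are all isomorphic to an elliptic curve $E$. Let $U\subset \mathbb P^1$ be the locus of smooth fibres. Over $U$, the fibration has the form $(D\times E)/\Gamma\to D/\Gamma=\mathbb P^1$. Here $D$ is a smooth projective curve, the finite group $\Gamma$ acts faithfully on both curves, and $D\to\mathbb P^1$ is étale over $U$ (see §3).

Let $\pi:D\times E\dashrightarrow X$ be the quotient map. Let $L$ be the image, not necessarily saturated, of
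$$c:T\otimes H^1(E,\mathbb Z)\to H^1(D,\mathbb Z),\qquad \tau\otimes\alpha\mapsto \mathrm{pr}_{D*}(\pi^*\tau\cup \mathrm{pr}_E^*\alpha).$$
As $L$ is a sub-Hodge structure, $B=\mathrm{Hom}(L,\mathbb R/\mathbb Z)$ is a quotient abelian variety of the Jacobian $J(D)$. Fix $x_0\in D$ above a singular fibre, and let $a:D\to B$ send $x$ to the image of $[x]-[x_0]$. Write $X_x$ for the fibre of $p$ below $x$.

**Theorem B.**

1. *A smooth fibre $X_x$ is a constant cycle curve if and only if $a(x)$ is torsion. In that case $\operatorname{ord}(X_x)$ is the order of $a(x)$.*
2. *If $p$ is a Kummer fibration, then $\dim B=1$. Otherwise $\dim B=(22-\rho(X))/2$.*
3. *There are infinitely many constant cycle fibres if and only if $p$ is a Kummer fibration or $\rho(X)=20$. In these cases every $n\geq2$ is the order of a smooth fibre.*

Recall that $X$ has CM if the Mumford–Tate group of $T$ is commutative. Only countably many K3 surfaces have CM. The next theorem assumes neither isotriviality nor a bound on the order.

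**Theorem C.** *A genus one fibration on a K3 surface without CM has infinitely many constant cycle fibres if and only if it is a Kummer fibration.*

We leave open the finiteness question for non-isotrivial fibrations on K3 surfaces with CM.

Finally, let $\Pi\subset\mathbb C$ be the group of periods of $\omega$ on $H_2(X,\mathbb Z)$. For $f:C\to X$ as above, define
$$\mathrm{per}_f:H_1(C,\mathbb Z)\to\mathbb C/\Pi,\qquad \gamma\mapsto\int_\Sigma\omega,\quad\text{where }\partial\Sigma=f_*\gamma .$$
This is well defined because $H_1(X,\mathbb Z)=0$ and $f^*\omega=0$.

**Theorem D.**

1. *The order of any integral constant cycle curve equals the order of the homomorphism $\mathrm{per}_f$, where $f$ is its normalisation map.*
2. *Let $C$ be a curve of genus $g$ fixed pointwise by a non-symplectic automorphism $\sigma$ of prime order $\ell$. If*
$$\rho(X)-\operatorname{rk}H^2(X,\mathbb Z)^\sigma<2g(\ell-1),$$
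*then $\operatorname{ord}(C)=\ell$. In particular, the ramification curve of every double plane branched along a smooth sextic has order two.*

## 2. The Abel–Jacobi invariant and periods

The use of the transcendental intermediate Jacobian was suggested in [Huy, §5.2] and carried out in [Hua]. The Hodge structure $V=T\otimes H^1(C,\mathbb Z)$ has weight three. So each linear form on $F^2V_{\mathbb C}$ is induced by a unique real linear form on $V$, and
$$J_{\rm tr}:=(F^2V_{\mathbb C})^*/V^\vee=\mathrm{Hom}(V,\mathbb R/\mathbb Z).$$
A degree zero class in $\mathrm{CH}_0(X_{\mathbb C(C)})$ extends to a homologically trivial one-cycle $Z=\partial W$ on $X\times C$. The class of $Z$ is unique modulo the image $R$ of $\mathrm{Pic}X\otimes\mathrm{Pic}^0C$. Integration over $W$ defines a homomorphism
$$\Phi:\mathrm{CH}_0(X_{\mathbb C(C)})_0\to J_{\rm tr}.$$

We use Bloch's map $\mathrm{CH}^2(Y)_{\rm tors}\to H^3_{\text{ét}}(Y,\mathbb Q/\mathbb Z(2))$ for smooth projective $Y$. It is injective [MS, §18], [CTSS]. It is compatible with automorphisms of the base field. On homologically trivial classes it agrees with the Abel–Jacobi map [Bl, Prop. 3.7]. See also [ACV, Appendix A].

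**Lemma 2.1** ([Hua, Lem. 2.6]). *The map $\Phi$ is injective on torsion.*

*Proof.* Since $R$ is divisible, a torsion class has a torsion extension $Z$. The Abel–Jacobi map sends $R$ isomorphically onto $\mathrm{NS}(X)\otimes H^1(C,\mathbb R/\mathbb Z)$, which is the kernel of $J^3(X\times C)\to J_{\rm tr}$. If $\Phi$ kills our class, then $Z$ differs from an element of $R$ by a torsion class with zero Abel–Jacobi invariant. Hence $Z\in R$. ∎

**Lemma 2.2.** *Let $b:V\to\mathbb R$ be a linear lift of $\Phi(\kappa(f))$, extended $\mathbb C$-linearly. If $\alpha\in H^1(C,\mathbb Z)$ is Poincaré dual to $\gamma$, then, up to a universal sign,*
$$b(\omega\otimes\alpha)\equiv\mathrm{per}_f(\gamma)\pmod\Pi.$$

*Proof.* Choose $y\in C$ and a point $o\in X$ of class $c_X$. Take
$$Z=\mathrm{graph}(f)-f_*[C]\times y-o\times C=\partial W.$$
As $\omega\otimes\alpha\in F^2V_{\mathbb C}$, we have $b(\omega\otimes\alpha)\equiv\int_W\omega\wedge\alpha$ modulo $\Pi$.

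The form $\omega$ vanishes on the support $|Z|$, so it defines a relative cohomology class. The integral is the value of this class on
$$\alpha\cap[W]\in H_2(X\times C,|Z|;\mathbb Z).$$
The boundary of $\alpha\cap[W]$ is $\pm\alpha\cap[Z]=\pm\big((f,\mathrm{id})_*\gamma-o\times\gamma\big)$. Projecting to $X$ gives a chain with boundary $\pm f_*\gamma$ and the same integral of $\omega$. ∎

*Proof of Theorem D(1).* Since $\kappa(f)$ is torsion, $b$ takes rational values. By Lemma 2.1, the order is the least $n$ such that $nb(-\otimes\alpha)\in T^\vee$ for every integral $\alpha$. By the Lefschetz $(1,1)$ theorem, evaluation at $\omega$ is injective on $T^\vee_{\mathbb Q}$. It maps $T^\vee$ onto $\Pi$. The condition on $n$ is therefore $nb(\omega\otimes\alpha)\in\Pi$ for all $\alpha$, that is, $n\cdot\mathrm{per}_f=0$. ∎

We also need a variant of a standard relation among zero-cycles.

**Lemma 2.3.** *Let $E$ be an elliptic curve over a field $k$. For $u,y\in E(k)$ put*
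$$\{u,y\}=([u]-[0])\times([y]-[0])\in\mathrm{CH}_0(E\times E)\otimes\mathbb Z[\tfrac12].$$
*Then $\{\alpha u,y\}=\{u,\alpha y\}$ for every $\alpha\in\mathrm{End}_k(E)$.*

*Proof.* The symbol is biadditive. Applying $[u]+[-u]=2[0]$ on the diagonal and on the two axes gives $2\{u,u\}=\{u,u\}+\{-u,-u\}=0$. Hence $\{u,y\}=-\{y,u\}$. Pushing forward by $\mathrm{id}\times\alpha$ gives $\{u,\alpha y\}=-\{y,\alpha u\}=\{\alpha u,y\}$. ∎

## 3. Isotrivial fibrations: proof of Theorem B

We first recall why $D$ and $\Gamma$ exist. Take an ample line bundle $H$ on $X$ and a line bundle $H_0$ on $E$ of the same fibre degree. The isomorphisms of curves $E\to X_u$ that pull $H$ back to $H_0$ form a torsor over $U$ under the finite group $\mathrm{Aut}(E,H_0)$. Take for $D$ the completion of a connected component, and for $\Gamma$ its stabiliser.

The map $\pi$ is a morphism outside a finite set. It therefore induces a morphism $\pi_x:E\to X_x$ for every $x\in D$, and $\pi_x$ is an isomorphism when $x$ lies over $U$.

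**Step 1: the Abel–Jacobi invariant of a fibre.** The fibration has singular fibres, because $X$ has Euler number $24$. It has no multiple fibres. So if $x$ does not lie over $U$, the components of $X_x$ are rational, $\pi_x$ factors through $\mathbb P^1$, and $\kappa(\pi_x)=0$. This applies to $x_0$.

Let $\mathcal Z\subset D\times(X\times E)$ be the closure of the set of points $(x,\pi(x,y),y)$. The cycle $\mathcal Z_*([x]-[x_0])$ restricts on $X_{\mathbb C(E)}$ to $\kappa(\pi_x)-\kappa(\pi_{x_0})=\kappa(\pi_x)$. The restriction of $\mathcal Z^*$ to $T\otimes H^1(E,\mathbb Z)$ is $c$. Abel–Jacobi maps commute with correspondences, so
$$\Phi(\kappa(\pi_x))=\pm\, a(x)\circ c. \tag{1}$$
As $c$ maps onto $L$, composition with $c$ is an injection $B\hookrightarrow J_{\rm tr}$.

Thus $a$ vanishes above the singular fibres. Moreover, by Lemma 2.1, if $X_x$ is a smooth constant cycle fibre, then $a(x)$ is torsion of order $\operatorname{ord}(X_x)$.

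**Step 2: the dimension of $B$.** Let $dw$ be a nonzero holomorphic form on $E$. Define a character $\chi$ of $\Gamma$ by $g^*dw=\chi(g)\,dw$, and let $N$ be its order. Write $\pi^*\omega=\eta\wedge dw$. Since $p_g(X)=1$,
$$\text{the $\chi^{-1}$-eigenspace of }H^0(D,\Omega^1)\text{ is }\mathbb C\eta. \tag{2}$$
Also $\eta\in L_{\mathbb C}$, because $c(\omega\otimes d\bar w)$ is a nonzero multiple of $\eta$. As $\eta$ cannot descend to $\mathbb P^1$, we have $N\in\{2,3,4,6\}$.

For each $\tau\in T$ the map $c(\tau\otimes-)$ is $\Gamma$-equivariant. So $L$ is $\Gamma$-stable, and only the characters $\chi^{\pm1}$ occur in $L_{\mathbb C}$.

Suppose $N=2$. Then (2) gives $\dim B=1$. We show that $p$ is a Kummer fibration. The group $\Gamma_0=\ker\chi$ acts on $E$ by translations, and all other elements of $\Gamma$ have order two. The stabiliser of a point of $D$ is cyclic. If it met $\Gamma_0$ nontrivially, it would lie in $\Gamma_0$ and produce a multiple fibre. Hence $\Gamma_0$ acts freely on $D$.

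By (2), the double cover $D/\Gamma_0$ of $\mathbb P^1$ has genus one, and hence so has $D$. Therefore $A=(D\times E)/\Gamma_0$ is an abelian surface, on which $\Gamma/\Gamma_0$ acts as $-1$ for a suitable origin. So $p$ is a Kummer fibration. Conversely, $N$ is the order of the monodromy group, which is two for a Kummer fibration.

Suppose $N>2$, and let $\zeta$ generate $\chi(\Gamma)$. The space $\pi^*T_{\mathbb Q}$ is the smallest rational sub-Hodge structure of $H^1(D)\otimes H^1(E)$ whose complexification contains $\eta\otimes dw$. It is therefore stable under $1\otimes\zeta^*$.

The $\Gamma$-module $H^1(E,\mathbb Q)$ is irreducible, and one-dimensional over $\mathbb Q(\zeta)$. Fix a nonzero $\alpha$ in it. The map $T_{\mathbb Q}\to L_{\mathbb Q}$, $\tau\mapsto c(\tau\otimes\alpha)$, is injective by irreducibility, and surjective by the stability just noted. So $2\dim B=\operatorname{rk}T$. This proves part 2.

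**Step 3: torsion values of $a$ give constant cycle curves.** By Roitman's theorem, $\mathrm{CH}_0(X)_0$ is a $\mathbb Q$-vector space. Consider the biadditive map
$$\beta:J(D)\times E\to\mathrm{CH}_0(X)_0,\qquad \beta(z,y)=\pi_*\big(z\times([y]-[0])\big).$$
It satisfies
$$\beta(gz,\chi(g)y)=\beta(z,y),\qquad \beta([x]-[x_0],y)=[\pi_x(y)]-[\pi_x(0)].$$
Let $P$ be the identity component of $\ker(J(D)\to B)$. If $a(x)$ is torsion, a positive multiple of $[x]-[x_0]$ lies in $P$. So it suffices to prove that $\beta(P,E)=0$.

The central idempotent
$$e=\frac1{|\Gamma|}\sum_{g\in\Gamma}\mathrm{Tr}_{\mathbb Q(\chi)/\mathbb Q}(\chi(g))\,g$$
is invariant under $g\mapsto g^{-1}$. It acts as the identity on $\mathrm{Pic}^0(E)\otimes\mathbb Q$. Hence $\beta(z,y)=\beta(ez,y)$. We may therefore replace $P$ by the abelian subvariety $P'=(|\Gamma|e)P$.

Only $\chi^{\pm1}$ occur in $\mathrm{Lie}\,P'$. On the other hand, $\mathrm{Lie}\,P$ is dual to $H^0(D,\Omega^1)/L^{1,0}$, with $g$ acting as the transpose of $g^*$. Since $\eta\in L^{1,0}$, (2) shows that $\chi^{-1}$ does not occur. If $N=2$, this gives $P'=0$.

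If $N>2$, then $\Gamma$ acts on $\mathrm{Lie}\,P'$ by the scalar $\chi$. Choose $g$ with $\chi(g)=\zeta$, and write $E=\mathbb C/\mathbb Z[\zeta]$. Each vector $v$ in the period lattice of $P'$ defines a homomorphism $\phi:E\to P'$, $w\mapsto wv$, with $g\phi=\phi\zeta$. The images of these homomorphisms generate $P'$.

Since $\phi$ is induced by a correspondence between $E$ and $D$, the class $\beta(\phi u,y)$ is the image of $\{u,y\}$ under a correspondence. Lemma 2.3 now gives
$$\beta(\phi u,y)=\beta(\phi\zeta u,\zeta y)=\beta(\phi u,\zeta^2y).$$
As $1-\zeta^2$ is surjective on $E$, we get $\beta(\phi u,E)=0$. This proves part 1.

**Step 4: the number of constant cycle fibres.** The curve $a(D)$ contains $0$ and generates $B$. By Raynaud's theorem [Ra], an integral curve in an abelian variety contains only finitely many torsion points, unless it is a translate of an elliptic curve. So there are finitely many constant cycle fibres if $\dim B>1$.

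If $\dim B=1$, then $a$ is surjective. Any preimage of a point of order $n\ge2$ lies over $U$, by Step 1, and gives a fibre of order $n$. This proves part 3. ∎

## 4. Kummer surfaces: proof of Theorem A

Write $\Lambda,\Lambda_E,\Lambda_F$ for the first integral homology groups of $A,E,F$. Classes $\tau\in T(A)$ are alternating forms on $\Lambda$ that vanish on $\Lambda_E\times\Lambda_E$. Thus $\tau(v,\gamma)$ makes sense for $v\in\Lambda_F\otimes\mathbb R$ and $\gamma\in\Lambda_E$.

**Part 1.** We first show that
$$K=\{v\in\Lambda_F\otimes\mathbb Q:\ \tau(v,\gamma)\in\mathbb Z\ \text{ for all }\tau\in T(A),\ \gamma\in\Lambda_E\}/\Lambda_F. \tag{3}$$
Lift an oriented basis of $\Lambda_F$ to $v_1,v_2\in\Lambda$. Up to sign, the point of $F$ given by $v=a_1v_1+a_2v_2$ corresponds to the linear form $\xi$ with
$$\xi(\Lambda_E)=0,\qquad \xi(v_1)=-a_2,\qquad \xi(v_2)=a_1.$$
The three-form $\xi\wedge\tau$ vanishes when two of its arguments lie in $\Lambda_E$, and $(\xi\wedge\tau)(v_1,v_2,\gamma)=-\tau(v,\gamma)$. This proves (3).

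Choose an elliptic curve $D\subset A$ such that addition $\mu:D\times E\to A$ is an isogeny. Apply Theorem B with $x_0=0$ and $\Gamma=(D\cap E)\rtimes\{\pm1\}$, acting by $(x,y)\mapsto\pm(x+s,y-s)$ for $s\in D\cap E$.

By Nikulin's theorem [Mo, §§3–4], push-forward along $A\dashrightarrow X$ maps $T(A)$ onto $T(X)$. Push-forward followed by pull-back is multiplication by $2$. Hence $\pi^*T(X)=2\mu^*T(A)$, and $L$ is generated by the forms $2\tau(-,\gamma)$ on $H_1(D,\mathbb Z)$.

The map $a:D\to B$ is an isogeny, so $a(x)$ is torsion exactly when $t=q(x)$ is. Suppose this holds, and let $v\in H_1(D,\mathbb Q)=\Lambda_F\otimes\mathbb Q$ represent $x$. Then $ma(x)=0$ if and only if $\tau(2mv,\gamma)\in\mathbb Z$ for all $\tau$ and $\gamma$. By (3), this means $2mt\in K$.

**Part 2.** Write $H^i=H^i(A,\mathbb Z)$. An element of order $k$ in $H^1\otimes\mathbb Q/\mathbb Z$ is represented by $\xi/k$, with $\xi\in H^1$ primitive. Completing $\xi$ to a basis shows that this element lies in $\mathcal K(A)$ if and only if
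$$T(A)\subset\xi\wedge H^1+kH^2. \tag{4}$$
Since $H^2$ is an even lattice, (4) implies $k\mid c(A)$.

Let $\ell$ be prime. The subspace $T(A)/\ell\subset H^2/\ell$ has dimension $6-\rho(A)\ge2$. The subspace $\xi\wedge H^1/\ell$ has dimension three. Two such subspaces, for $\xi,\xi'$ independent modulo $\ell$, meet in a line. Therefore $\mathcal K(A)$ is cyclic, and it is trivial if $\rho(A)\le2$.

Now let $\rho(A)=4$, and let $k$ be a prime power dividing $c(A)$. Take a basis $\tau_1,\tau_2$ of $T(A)$. In a suitable basis of $H^1$, we have $\tau_1=e_1\wedge e_2+d\,e_3\wedge e_4$, where $d=\pm\tau_1^2/2$ is divisible by $k$. Also $k\mid\tau_1\cdot\tau_2$. After subtracting a multiple of $\tau_1$ from $\tau_2$, we therefore have
$$\tau_2\equiv\sum_{i,j=1}^2m_{ij}\,e_i\wedge e_{j+2}\pmod k.$$
Over $\mathbb Z/k$, the matrix $(m_{ij})$ has a unit entry and determinant $\pm\tau_2^2/2=0$. So it is the product of a column and a row. Hence $\tau_2\equiv\xi\wedge\xi'$ for some primitive $\xi\in\langle e_1,e_2\rangle$, and this $\xi$ satisfies (4). Thus $|\mathcal K(A)|=c(A)$.

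**Part 3.** For any $A$ and $E$, choose linear coordinates $(z,w)$ in which $E$ is given by $z=0$. Then $\Lambda_F$ and $\Lambda_E$ are lattices in $\mathbb C$. Evaluation at $dz\wedge dw$ identifies $T(A)^\vee$ with the period group $\Pi_A$ of this form. So (3) becomes
$$K=\{v\in\mathbb Q\Lambda_F:\ v\Lambda_E\subset\Pi_A\}/\Lambda_F. \tag{5}$$

For $A=E_1\times E_2$, the group $\Pi_A=\Lambda_1\Lambda_2$ is the image of the multiplication map $\Lambda_1\otimes\Lambda_2\to\mathbb C$. Its kernel $S$ has rank $\rho(A)-2$. Suppose $v/\ell$, with $v\in\Lambda_1$, represents an element of $K$ of prime order $\ell$. Then
$$v\otimes\Lambda_2\subset S+\ell(\Lambda_1\otimes\Lambda_2),$$
so $S$ has rank at least two. Hence $\rho(A)=4$, which means that $E_1,E_2$ are isogenous with CM.

In that case, scale both lattices into the CM field. Each $\Lambda_i$ is an invertible $\mathcal O_i$-module. Multiplying the condition in (5) by $\Lambda_2^{-1}$ gives $K=\mathcal O_2\Lambda_1/\Lambda_1$.

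For each prime $\ell$, the module $\Lambda_1\otimes\mathbb Z_\ell$ is free over $\mathcal O_1\otimes\mathbb Z_\ell$. Hence $K\cong\mathcal O_1\mathcal O_2/\mathcal O_1$. The order $\mathcal O_1\mathcal O_2$ has conductor $\gcd(f_1,f_2)$, which gives the result. ∎

**Example 4.1.** Let $n>2$, and take
$$E_1=\mathbb C/(n\mathbb Z+i\mathbb Z),\qquad E_2=\mathbb C/\mathbb Z[i],\qquad t=1\in E_1.$$
The point $t$ has order $n$ and generates $K$. So $\operatorname{ord}(E_t)=1$. For odd $n$, [Hua, Thm. 1.1] would give $n$.

Here is a direct check for odd $n$, without Hodge theory. Work over $k=\mathbb C(E_2)$, with generic point $y\in E_2(k)$. Lemma 2.3, with $u=i/n$ and $\alpha=-i$, gives $\{1/n,y\}=\{i/n,-iy\}$. Multiplication by $n$ defines an isogeny $\psi:E_2\to E_1$ with $\psi(1/n)=t$ and $\psi(i/n)=0$.

Pushing forward by $\psi\times\mathrm{id}$ shows that $([t]-[0])\times([y]-[0])$ is killed by a power of $2$. It is also killed by $n$, so it is zero. Its image in $\mathrm{CH}_0(X_k)$ is $\kappa_{E_t}$.

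The discrepancy comes from [Hua, Lem. 4.2]. Its proof assumes that translating the graph of an isogeny $g$ by $(0,y)$ does not change its restriction to $E_1\times\{0\}$. In fact the restriction changes by $g^*([-y]-[0])$.

**Example 4.2.** For non-products, the order can drop without CM. Let $\theta$ be transcendental and non-real, and let $k\ge1$. Let $\Lambda\subset\mathbb C^2$ be generated by
$$(0,1),\quad(0,\theta),\quad(1,\theta/k),\quad(k\theta,0).$$
Then $\Lambda_E=\langle1,\theta\rangle$, $\Lambda_F=\langle1,k\theta\rangle$ and $\Pi_A=\langle1,\theta,\theta^2\rangle$. So $\rho(A)=3$, and (5) gives $K=\langle1,\theta\rangle/\langle1,k\theta\rangle\cong\mathbb Z/k$.

## 5. Non-isotrivial fibrations: proof of Theorem C

K3 surfaces with $\rho=20$ have CM, so Theorem B settles the isotrivial case. Assume from now on that $p:X\to\mathbb P^1$ is not isotrivial and that $X$ does not have CM.

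We follow the strategy of Pila and Zannier [PZ], comparing an upper bound from point counting with a lower bound for Galois orbits. Implied constants may depend on $X$ and $p$.

Let $U$ be the locus of smooth fibres, and put $r=\operatorname{rk}T$. For $u\in U$ put $\nu(u)=\Phi(\kappa_{X_u})$, and let
$$S_n=\{u\in U:\ n\nu(u)=0\}.$$

### 5.1. The upper bound

**Proposition 5.1.** *For every $\varepsilon>0$ we have $|S_n|\ll_\varepsilon n^\varepsilon$.*

*Proof.* After a finite étale base change of $U$, the family acquires a section. The cycles $Z$ in the proof of Lemma 2.2 then form an algebraic family. Hence $\nu$ is an admissible normal function [Sa].

Cover $U$ by finitely many relatively compact discs and small angular sectors at the punctures. On each such set $\Omega$, choose a flat basis $\alpha_1,\alpha_2$ of $H^1(X_u,\mathbb Z)$ and a continuous lift of $\nu$,
$$b:\Omega\to\mathrm{Hom}(T\otimes\mathbb Z^2,\mathbb R)=\mathbb R^{2r}.$$

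*The map $b$ is bounded and definable in $\mathbb R_{\rm an,exp}$.* On a disc this follows from real analyticity. Near a puncture, pass to a finite cover with unipotent monodromy $e^{\mathsf N}$. By admissibility, the Hodge filtration of the extension defining $\nu$ has the form $\exp\big(\tfrac{\log s}{2\pi i}\mathsf N\big)\varphi(s)$, with $\varphi$ holomorphic at $s=0$. The vector $b$ is a semialgebraic function of this filtration, so it is definable on a sector. By Brosnan and Pearlstein [BP, §3], it has a limit as $s\to0$ in the sector, so it is bounded.

Put $I_j(u)=b(u)(\omega\otimes\alpha_j)$, and let $\gamma_j$ be Poincaré dual to $\alpha_j$. By Lemma 2.2, $I_j$ is a continuous lift of $\pm\mathrm{per}(\gamma_j)$.

Transporting $\gamma_j$ along paths in $U$ gives a holomorphic lift. Its differential is, up to sign, the nonzero one-form obtained by integrating $\omega$ over $\gamma_j$. The two lifts differ by a constant, because $\Pi$ is countable. Thus $I=(I_1,I_2)$ is holomorphic and nonconstant, and it continues to the universal cover of $U$. Deck transformations change $I$ by affine maps, whose linear parts are the monodromy matrices of $p$.

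*The functions $I_1,I_2$ are algebraically independent.* Otherwise, the Zariski closure of the image of $I$ would be a plane curve invariant under these affine maps. Its points at infinity would form a finite nonempty subset of $\mathbb P^1(\mathbb C)$ stable under monodromy. But $p$ is not isotrivial, so its monodromy group has finite index in $\mathrm{SL}_2(\mathbb Z)$. Such a group has no finite orbit on $\mathbb P^1(\mathbb C)$.

It follows that $b(\Omega)$ contains no semialgebraic arc. Indeed, $I$ is a linear function of $b$, so it would map the preimage of such an arc into a complex algebraic curve $Q=0$. The holomorphic function $Q\circ I$ would then have uncountably many zeros, and would vanish identically.

The Pila–Wilkie theorem [PW] says that a definable set containing no semialgebraic arc has $O_\varepsilon(H^\varepsilon)$ rational points of height at most $H$. Since $b$ is bounded, it maps $S_n\cap\Omega$ to rational points of height $O(n)$. Finally, the fibres of $b$ lie in fibres of $I$, so they are discrete. By o-minimality they are finite, of bounded cardinality. ∎

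### 5.2. The lower bound

Let $G$ be the Mumford–Tate group of $T(1)$. By Zarhin [Za], it is the identity component of the centraliser of $\mathrm{End}_{\rm Hdg}(T_{\mathbb Q})$ in $\mathrm O(T_{\mathbb Q})$. Write $G(\mathbb Z_\ell)$ for the stabiliser of $T\otimes\mathbb Z_\ell$ in $G(\mathbb Q_\ell)$, and put $G(\hat{\mathbb Z})=\prod_\ell G(\mathbb Z_\ell)$.

**Lemma 5.2.** *The $G(\hat{\mathbb Z})$-orbit of a cyclic subgroup of order $n$ in $T^\vee\otimes\mathbb Q/\mathbb Z$ has $\gg n^{1/2}$ elements.*

*Proof.* The representation $T^\vee_{\mathbb Q}$ is irreducible and $G$ is not commutative. So the derived group of $G$ has no nonzero fixed vector, and $G$ fixes no line in $T^\vee_{\mathbb C}$.

Choose a basis $Y_i$ of $\mathrm{Lie}\,G$ consisting of integral matrices. The quadratic equations $v\wedge Y_iv=0$ have no common nonzero complex solution. By the Nullstellensatz, there is an integer $c_0\ge1$ with the following property. For each prime $\ell$ and each primitive $v\in T^\vee$, some $Y=Y_i$ satisfies
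$$w:=\mathrm{val}_\ell(v\wedge Yv)\le \mathrm{val}_\ell(c_0).$$

An element $g\in G(\mathbb Z_\ell)$ stabilises $\langle v/\ell^e\rangle$ exactly when $v\wedge gv\equiv0\pmod{\ell^e}$. Put $j=w+1$ if $\ell$ is odd, and $j=w+2$ if $\ell=2$. For $s\in\ell^j\mathbb Z_\ell$, the exponential series gives
$$\mathrm{val}_\ell\big(v\wedge\exp(sY)v\big)=\mathrm{val}_\ell(s)+w.$$
So the orbit under $\exp(\ell^j\mathbb Z_\ell Y)$ has at least $\ell^{e-w-j}$ elements.

Suppose now that $\ell\nmid2c_0$. We have then found $\ell^{e-1}$ members of the orbit with the same subgroup of order $\ell$. To move that subgroup, use the Cayley transform
$$g(s)=(1+sY)(1-sY)^{-1}.$$
By Zarhin's description, $g(s)\in G(\mathbb Z_\ell)$ whenever $s\in\mathbb Z_\ell$ and $\det(1-sY)$ is a unit. Modulo $\ell$, the rational map $s\mapsto[g(s)v]$ to projective space has degree at most $r$. It is nonconstant, since $v\wedge g'(0)v=2v\wedge Yv\not\equiv0$. So these elements $g(s)$ move the line of $v$ to at least $(\ell-r)/r$ different lines modulo $\ell$. The full orbit therefore has at least $\ell^{e-1}(\ell-r)/r$ elements.

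Together, these bounds show that the orbit has at least $\ell^e/c_1$ elements, with $c_1$ independent of $\ell$, $e$ and $v$. Multiplying over the primes dividing $n$ proves the lemma. ∎

Choose a finitely generated field $k\subset\mathbb C$ over which $X$, $p$ and $\mathrm{NS}(X)$ are defined. The group $\mathcal G=\mathrm{Aut}(\mathbb C/k)$ acts on $\hat T=T\otimes\hat{\mathbb Z}(1)$. After enlarging $k$, the following two facts hold.

**(G1)** The image of $\mathcal G$ is a subgroup of finite index in $G(\hat{\mathbb Z})$. This is the adelic open image theorem of Cadoret and Moonen [CM, Thm. B].

**(G2)** Let $\mathcal N$ be the kernel of the action on $\hat T$. There is an integer $h\ge1$ such that the image of $\mathcal N$ under the cyclotomic character contains $(\hat{\mathbb Z}^\times)^{2h}$.

To see (G2), recall that the Kuga–Satake construction embeds $\hat T_{\mathbb Q}$ equivariantly into the endomorphisms of the adelic Tate module of an abelian variety over $k$ [De], [An]. By a theorem of Serre, the Galois image on this Tate module contains all homotheties $z^h$ with $z\in\hat{\mathbb Z}^\times$, for some fixed $h$. This is [Wi, Thm. 3] over number fields, and follows over $k$ by specialisation. Such a homothety acts trivially on endomorphisms. By the Weil pairing, it acts on roots of unity by $z^{2h}$.

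**Proposition 5.3.** *If some smooth fibre $X_u$ is a constant cycle curve of order $n$, then $|S_n|\gg n^{1/4}$.*

*Proof.* Every $\mathcal G$-conjugate of $X_u$ is a constant cycle fibre of order $n$. So the stabiliser $\mathcal G_u$ of $u$ has index $d\le|S_n|$.

Let $J$ be the Jacobian of $X_u$. Extend $\kappa_{X_u}$ to a homologically trivial torsion class on $X\times X_u$, and apply Bloch's map. Pairing the result with $\hat T$ gives a homomorphism
$$\lambda:\hat T\to H^1_{\text{ét}}(X_u,\mathbb Q/\mathbb Z(1))=J_{\rm tors}.$$
Under the comparison isomorphism, $\lambda$ is $\pm\nu(u)$. So it has order $n$, by Lemma 2.1, and it does not depend on the chosen extension. An element of $\mathcal G_u$ carries one torsion extension to another. Hence $\lambda$ is $\mathcal G_u$-equivariant.

Write the image of $\lambda$ as $\mathbb Z/m\oplus\mathbb Z/n$, with $m\mid n$.

The image of $m\lambda$ is cyclic of order $n/m$. Its dual is a $\mathcal G_u$-stable cyclic subgroup of $T^\vee\otimes\mathbb Q/\mathbb Z$. By (G1) and Lemma 5.2,
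$$d\gg(n/m)^{1/2}.$$

The image of $\lambda$ also contains $J[m]$. So $\mathcal N\cap\mathcal G_u$ fixes $J[m]$ pointwise, and hence fixes the $m$-th roots of unity, by the Weil pairing. This subgroup has index at most $d$ in $\mathcal N$. By (G2),
$$d\ge\#\{z^{2h}:z\in(\mathbb Z/m)^\times\}\gg m^{1/2}.$$
Multiplying the two bounds gives $d^2\gg n^{1/2}$. ∎

Propositions 5.1 and 5.3 show that the orders of the constant cycle fibres are bounded. Each $S_n$ is finite, so there are only finitely many such fibres. This proves Theorem C. ∎

## 6. Fixed curves: proof of Theorem D(2)

By [Huy, Prop. 7.1], $\operatorname{ord}(C)$ divides $\ell$. We exclude order one by an argument from Smith theory.

Put $\mathrm{Nm}=1+\sigma+\dots+\sigma^{\ell-1}$, and let $M$ be its kernel on $H_2(X,\mathbb Z)$. If $\gamma$ is a one-cycle on $C$ and $\gamma=\partial\Sigma$ in $X$, then $(1-\sigma)\Sigma$ is a cycle. This defines a homomorphism
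$$\delta:H_1(C,\mathbb Z)\to M/(1-\sigma)H_2(X,\mathbb Z),\qquad\gamma\mapsto[(1-\sigma)\Sigma].$$

We claim that $\ker\delta\subset\ell H_1(C,\mathbb Z)$. Triangulate $X$ equivariantly, so that the fixed locus $X^\sigma$ is a subcomplex and $\sigma$ permutes the other simplices freely. On chains of dimension three and four we then have
$$\ker(1-\sigma)=\operatorname{im}\mathrm{Nm},\qquad\ker\mathrm{Nm}=\operatorname{im}(1-\sigma).$$

Suppose $\delta(\gamma)=0$. After changing $\Sigma$ by a cycle, we have $(1-\sigma)\Sigma=\partial W$. The chain $\mathrm{Nm}\,W$ is a cycle, so $\mathrm{Nm}\,W=\partial Q$, because $H_3(X,\mathbb Z)=0$. The four-cycle $(1-\sigma)Q$ is a multiple of $[X]$ killed by $\mathrm{Nm}$, so it is zero. Thus $Q=\mathrm{Nm}\,Q'$, and then $W-\partial Q'=(1-\sigma)W'$.

It follows that $\Sigma-\partial W'$ is invariant. It therefore equals $\mathrm{Nm}\,\Sigma'+\Sigma_0$, with $\Sigma_0$ supported on $X^\sigma$. Hence
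$$\gamma-\partial\Sigma_0=\mathrm{Nm}\,\partial\Sigma'.$$
The left side is supported on $X^\sigma$. On the right side, every fixed simplex has a coefficient divisible by $\ell$. Since $C$ is a connected component of $X^\sigma$, the claim follows.

Now suppose $\operatorname{ord}(C)=1$. By Theorem D(1), for every $\gamma$ we can choose $\Sigma$ with $\int_\Sigma\omega=0$. Then $\omega$ also has integral zero on $(1-\sigma)\Sigma$, so the class of this cycle lies in $M'=M\cap\mathrm{NS}(X)$.

Since $\sigma$ is non-symplectic, its invariant classes are algebraic. So $M'$ is a torsion-free $\mathbb Z[\zeta_\ell]$-module of $\mathbb Z$-rank $\rho(X)-\operatorname{rk}H^2(X,\mathbb Z)^\sigma$. The image of $\delta$ is a subquotient of $M'/(1-\sigma)M'$. By the claim,
$$2g\le\dim_{\mathbb F_\ell}M'/(1-\sigma)M'=\frac{\rho(X)-\operatorname{rk}H^2(X,\mathbb Z)^\sigma}{\ell-1}.$$
This contradicts the hypothesis.

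For a double plane branched along a smooth sextic, we have $\ell=2$ and $g=10$, and the invariant lattice has rank one. The hypothesis holds because $\rho(X)-1\le19<20$. ∎
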